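\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,latexsym,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\rar}{\rightarrow}
\newcommand{\lar}{\longrightarrow}
\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\Box$\medskip}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\a{{\mathfrak a}}
\def\F{{\mathcal F}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
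\DeclareMathOperator{\Quot}{Quot}

\begin{document}

\title[Syzygies and Normalization of Ideals]
{\Large\bf Syzygies and the generators of the normalization of an ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification}.
Primary 13A30; Secondary 13B22, 13D02, 13D40.}

\begin{abstract}
Let $I$ be an ideal of dimension zero in an analytically unramified
Cohen--Macaulay local ring containing a field. We prove that the Sally
module of the normalization of $I$ is the syzygy module of a polynomial
ideal generated by forms of degree $\overline{e}_2(I)$. This locates the
generators of the normalization and bounds their number and degrees by
Hilbert coefficients, without the depth hypothesis in the theorem of
Polini, Ulrich, Vasconcelos and Villarreal. The bounds are doubly
exponential in the depth deficiency, and we show that this growth occurs
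in regular rings. Nevertheless, one colon operation recovers the whole
normalization from its component of degree $\overline{e}_2(I)+1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be an analytically unramified Cohen--Macaulay local ring of
dimension $d\geq 2$ with infinite residue field $k$. Let $I$ be an
$\m$-primary ideal and $J$ a minimal reduction of $I$. The normalization
\[ B=\sum_{n\geq 0}\overline{I^n}t^n \]
is a finite module over $A=R[Jt]$. We are concerned with three measures of
the distance between these algebras:
\begin{itemize}
\item[{\rm (i)}] The sum of lengths
$\mu=\sum_{n\geq 0}\lambda(\overline{I^{n+1}}/J\overline{I^n})$. The
$A$-module $B$ is generated by $1$ and at most $\mu$ further elements.
\item[{\rm (ii)}] The least $r$ such that
$\overline{I^{n+1}}=J\overline{I^n}$ for $n\geq r$. It controls the two
indices of \cite{PUVV}: the top degree $s(I)$ needed to generate $B$ as an
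$R[It]$-module, and the top degree $s_0(I)$ needed to generate $B$ as an
$R$-algebra. Both are at most $\max\{r,1\}$.
\item[{\rm (iii)}] The degree of a component of $B$ from which all the
others can be obtained in one step.
\end{itemize}

\medskip

Write $G=\sum_{n\geq 0}\overline{I^n}/\overline{I^{n+1}}$, and let
$\overline{e}_i$ be the Hilbert coefficients of the filtration
$\{\overline{I^n}\}$. The theorem of Polini, Ulrich, Vasconcelos and
Villarreal on generators \cite[Theorem 3.7(a)]{PUVV} says that
$\overline{e}_1$ elements generate $B$ over $A$, provided
$\depth G\geq d-1$. Their description of the degrees of the generators
\cite[Corollary 3.3]{PUVV} assumes that $G$ is Cohen--Macaulay. In general
$\mu\geq\overline{e}_1$, with equality exactly when $\depth G\geq d-1$
(\cite{HM}). For homogeneous ideals in polynomial rings of characteristic
zero they also prove $s(I)\leq (e(I)-1)s_0(I)$ \cite[Theorem 2.4]{PUVV},
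which compares the two indices but bounds neither.

Later work on the Sally module of the normalization treats the cases where
$\overline{e}_1$ or $\overline{e}_2$ is at or near its least possible
value (\cite{CPR}, \cite{Ph}, \cite{MOR}, \cite{MORT}). For adic
filtrations, which are generated in degree one, there are general bounds
on the regularity (\cite{RTV}), and bounds on the reduction number by
$e_1,e_2,e_3$ when the depth is at least $d-3$ (see \cite{SY}). Trung and
Zhu \cite{TZ} recently gave doubly exponential upper bounds for the
regularity of the normalization of a standard graded domain, and for the
regularity of the integral closures of the powers of a homogeneous ideal.

\smallskip

Here we remove the depth hypothesis for all rings $R$ that contain a
field. Set $c=\max\{0,\,d-1-\depth G\}$. We prove that
\begin{equation}\label{main}
\mu\leq \overline{e}_1+2c\,(\overline{e}_2+1)^{2^c},\qquad
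r\leq(\overline{e}_2+1)^{2^c}.
\end{equation}
For $c=0$ the first inequality is the bound of \cite{PUVV}.

Section \ref{sally} contains the structure theorem behind (\ref{main}).
The Sally module of $B$ is the first syzygy module of an ideal of
$k[T_1,\ldots,T_d]$ that is minimally generated by
$\overline{e}_1-\lambda(\overline{I}/J)+1$ forms of degree
$\overline{e}_2$. The lengths
$\lambda(\overline{I^{n+1}}/J\overline{I^n})$, $n\geq1$, are graded Betti
numbers of this ideal (Theorem \ref{structure} and Corollary
\ref{betti}). The theorem applies to filtrations whose Rees algebras
satisfy Serre's condition $S_2$, and also to some ideals of positive
dimension.

In Section \ref{generators} we deduce (\ref{main}). We then show that $r$
and $d-\depth G$ are bounded by a function of $\overline{e}_2$ alone, and
$\mu$ by a function of $\overline{e}_1$ alone, independently of the ring
and of its dimension. If $R$ is regular we obtain
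\[ s(I)\leq \Big(\binom{d-1}{2}e(I)+1\Big)^{2^{d-2}}. \]
The section ends with ideals in polynomial rings whose normalizations need
doubly exponentially many generators of doubly exponential degree. Thus
the exponents in (\ref{main}) must grow exponentially with $c$.

Section \ref{onestep} addresses item (iii). We give a colon formula for
$B$ that needs no grading and only involves the component of degree
$\overline{e}_2+1$.

\section{Sally modules as syzygy modules}\label{sally}

This section identifies the module $B/A$ and reads off its numerical data.

\subsection*{Filtrations with the condition $S_2$}

Unless stated otherwise, $(R,\m)$ is a complete Cohen--Macaulay local ring
of dimension $d\geq2$ with an infinite coefficient field $k$. We fix a
proper ideal $J=(f_1,\ldots,f_d)$ of positive height such that $A=R[Jt]$
is Cohen--Macaulay. A parameter ideal is the main example. We consider
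decreasing multiplicative filtrations $\F=\{I_n\}$, with $I_0=R$ and
$J\subset I_1$, such that $B=\sum I_nt^n$ is finite over $A$ and every
$I_n/J^n$ has finite length.

\begin{Definition}{\rm
Such an $\F$ is an {\em $S_2$-filtration} over $J$ if the $A$-module $B$
satisfies $S_2$. We set
\[ \mu(\F)=\sum_{n\geq0}\lambda(I_{n+1}/JI_n),\qquad
r(\F)=\min\{r\geq0\mid I_{n+1}=JI_n \mbox{ for } n\geq r\}. \]
}\end{Definition}

\begin{Lemma}\label{s2}
The $A$-module $B$ satisfies $S_2$ if and only if every associated prime
of $R[t]/B$ has height one. This holds if $R$ is reduced and
$I_n=\overline{J^n}$ for all $n$.
\end{Lemma}

\demo Each element of $R[t]/B$ is killed by a power of $J$, and $J$
contains an $R[t]$-regular element. Hence an associated prime $\q$ of
$R[t]/B$ contains $J$ and has $\depth B_\q=1$. If $B$ satisfies $S_2$,
then $\height\q=1$.

Conversely, let $\q$ be a prime of $A$. If $\m\not\subset\q$, then
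$B_\q=A_\q$ is Cohen--Macaulay. If $\m\subset\q$, then $\q$ contains an
$R[t]$-regular sequence of length two. Therefore $H^0_\q(B_\q)=0$ and
$H^1_\q(B_\q)\cong H^0_\q((R[t]/B)_\q)$. By assumption the last module
vanishes when $\height\q\geq2$.

Finally, suppose $R$ is reduced and $I_n=\overline{J^n}$. Let $A'$ be the
integral closure of $A$ in $\Quot(A)$. It is finite over $A$, and $R[t]/B$
embeds in $\Quot(A)/A'$. The associated primes of the latter module over
the normal ring $A'$ have height one. Since $A$ is Cohen--Macaulay, the
dimension formula shows that they contract to primes of height one. \QED

\begin{Remark}\label{scope}{\rm
(a) Let $R$, $I$, $J$ be as in the Introduction, and assume $R$ contains a
field. Completion commutes with the integral closure of $\m$-primary
ideals and preserves $\mu$, $r$ and $G$. After completing,
$\{\overline{I^n}\}$ is an $S_2$-filtration over $J$.

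(b) More generally, $\{\overline{J^n}\}$ is an $S_2$-filtration whenever
$R$ is reduced and $J$ is normal on the punctured spectrum. After
completion this covers the ideals of \cite[Theorem 4.1]{PUVV}. Indeed, the
proof of that theorem records that a minimal reduction of such an ideal
has a Cohen--Macaulay Rees algebra, and that the ideal is normal and of
linear type on the punctured spectrum.
}\end{Remark}

\subsection*{The structure theorem}

Let $P=k[T_1,\ldots,T_d]$ be standard graded, and map $P$ to $A$ by
$T_i\mapsto f_it$. A finitely generated graded $P$-module $X$ has Hilbert
polynomial
\[ \rank X\cdot\binom{n+d-1}{d-1}-\tau(X)\binom{n+d-2}{d-2}+\cdots. \]
The integer $\tau(X)$ is the degree of the determinant of $X$, studied in
\cite{DV} as the tracking number. It is additive on exact sequences, it
vanishes if $\dim X\leq d-2$, and $\tau(X(-i))=\tau(X)+i\rank X$.

A power of $\m$ kills $N=B/A$, so
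\[ M=N(1)=\bigoplus_{n\geq0}I_{n+1}/J^{n+1} \]
is a finitely generated graded $P$-module. We write
\[ \rho=\rank M,\qquad b=\tau(M). \]
If $J$ is $\m$-primary, then $\lambda(R/J^{n+1})=e_0(\F)\binom{n+d}{d}$,
and therefore $\rho=e_1(\F)$ and $b=e_2(\F)$.

That Sally modules inherit $S_2$ from $B$ is known; see the proof of
\cite[Proposition 2.1]{V}, and \cite{Ph}, \cite{MORT}. The additional
point in the next proof is that the dual of $M$ is generated in
codimension one by elements of degree zero. This allows Bourbaki's
classical general position argument to be run with control on the degrees.

\begin{Theorem}\label{structure}
Let $\F$ be an $S_2$-filtration over $J$. There are forms
$g_0,\ldots,g_\rho\in P$ of degree $b$, with greatest common divisor $1$,
and an exact sequence of graded $P$-modules
\[ 0\rar M\lar P^{\rho+1}\xrightarrow{(g_0,\ldots,g_\rho)}P(b). \]
\end{Theorem}

\demo Let $y_1,\ldots,y_d$ be a system of parameters of $R$. Set
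$\Lambda=k[[y_1,\ldots,y_d]]$ and $Q=\Lambda[T_1,\ldots,T_d]$, with
$\Lambda$ in degree zero. Then $A$ is a finite graded Cohen--Macaulay
$Q$-module of dimension $d+1$. Hence it is perfect of projective dimension
$d-1$.

For a prime $\p$ of $P$ let $\mathfrak{P}=(y_1,\ldots,y_d,\p)Q$, a prime
of height $d+\height\p$. As $A/\m A$ is a quotient of $P$, at most one
prime $\q$ of $A$ lies over $\mathfrak{P}$. If there is none, then $A$,
$B$ and $N$ vanish at $\mathfrak{P}$. Otherwise $A_{\mathfrak P}=A_\q$,
and perfection gives
\begin{equation}\label{heights}
\depth A_{\mathfrak P}=\height\q=\height\p+1,\qquad
\depth B_{\mathfrak P}\geq\min\{2,\height\p+1\}.
\end{equation}
The $y_i$ act nilpotently on $N$. Thus $N_\p=N_{\mathfrak P}$, and the
depths over $P_\p$ and $Q_{\mathfrak P}$ agree. From
$0\rar A\rar B\rar N\rar0$ we get $\depth N_\p\geq\min\{2,\height\p\}$ for
all $\p$. So $M$ is a reflexive $P$-module. If $\rho=0$, then $M=0$ and we
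take $g_0=1$. Assume now that $\rho\geq1$.

\smallskip

We claim that the vector space $V=\Hom_P(M,P)_0$ generates
$M^*=\Hom_P(M,P)$ locally at every prime of height at most one. Choose
$p$ with $\m^pN=0$ and set $Q'=Q/(y_1^p,\ldots,y_d^p)$. Since
$Q'\cong\Hom_P(Q',P)$ as graded $Q'$-modules, there are graded
isomorphisms
\[ \Ext^d_Q(N,Q)\cong\Hom_{Q'}(N,Q')\cong\Hom_P(N,P)=N^*. \]
We obtain an exact sequence
\[ \Ext^{d-1}_Q(A,Q)\stackrel{\partial}{\lar}N^*\lar\Ext^d_Q(B,Q). \]
If $\height\p\leq1$, then (\ref{heights}) shows that
$\pd B_{\mathfrak P}\leq d-1$. Hence $\partial$ is surjective at $\p$.

Let $F_\bullet$ be the minimal graded free $Q$-resolution of $A$. Its
component of degree zero is a minimal $\Lambda$-resolution of the free
module $A_0=R$. As $d-1\geq1$, it follows that $F_{d-1}$ is generated in
positive degrees. Therefore $\Ext_Q^{d-1}(A,Q)$, a quotient of
$\Hom_Q(F_{d-1},Q)$, is generated in degrees at most $-1$. Because
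$Q_n=P_n\Lambda$, the image of $\partial$ is generated in degrees at most
$-1$ also as a $P$-module. Thus $M^*=N^*(-1)$ is generated at $\p$ by
homogeneous elements of nonpositive degree. Multiplying these by powers of
a variable outside $\p$ proves the claim.

\smallskip

Let $U\subset\mathbb{A}^d_k$ be the open set where $M$ is free and $V$
generates $M^*$. Its complement has codimension at least two. Consider the
closed set $Y\subset U\times V^{\rho+1}$ of pairs $(x,\varphi)$ such that
the map $\varphi:M\rar P^{\rho+1}$ has rank less than $\rho$ at $x$. For
fixed $x$, evaluation is a linear surjection onto the space of
$(\rho+1)\times\rho$ matrices, in which those of rank less than $\rho$
have codimension two. Hence $\dim Y\leq d-2+\dim V^{\rho+1}$. As $k$ is
infinite, there is a $k$-rational $\varphi$ over which the fiber of $Y$
has dimension at most $d-2$.

This $\varphi$ is split injective at all primes of height at most one. It
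is injective since $M$ is torsionfree. Its cokernel has rank one and is
free in codimension one. At the other primes the cokernel has positive
depth, because $M$ is reflexive. So the cokernel is torsionfree, and it is
isomorphic to $\a(b')$ for some integer $b'$ and some homogeneous ideal
$\a$ with $\dim P/\a\leq d-2$. The ideal $\a$ is generated by $\rho+1$
forms of degree $b'$, and $b=\tau(M)=-\tau(\a(b'))=b'$. \QED

\subsection*{Hilbert functions}

We keep the notation $\a=(g_0,\ldots,g_\rho)$, and we write $\nu$ for the
minimal number of generators. Set $c=\pd_PM$, with $c=0$ if $M=0$. Since
$M$ is reflexive, $c\leq d-2$.

\begin{Corollary}\label{betti}
Let $\F$ be an $S_2$-filtration over an $\m$-primary ideal $J$, and write
$e_i=e_i(\F)$.
\begin{itemize}
\item[{\rm (a)}] The ideal $\a$ is minimally generated by
$e_1-\lambda(I_1/J)+1$ forms of degree $e_2$. The Sally module
$S=\bigoplus_{n\geq1}I_{n+1}/J^nI_1$ is isomorphic over $P$ to the first
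syzygy module of $\a(e_2)$.
\item[{\rm (b)}] For $n\geq1$, the length $\lambda(I_{n+1}/JI_n)$ is the
graded Betti number $\beta_{2,\,n+e_2}(P/\a)$.
\item[{\rm (c)}] For $n\geq0$,
\[ \lambda(R/I_{n+1})=e_0\binom{n+d}{d}-(e_1+1)\binom{n+d-1}{d-1}
+\dim_k\a_{n+e_2}. \]
\item[{\rm (d)}] $c=\max\{0,\,d-1-\depth\gr_\F(R)\}$.
\end{itemize}
\end{Corollary}

\demo The space $M_0=I_1/J$ consists of the $k$-linear relations among the
$g_i$. After a change of basis of $P^{\rho+1}$, the module $M$ is the
direct sum of the free module $PM_0$ and the syzygy module of a minimal
generating set of $\a$. Since $S=M/PM_0$, this gives (a). Part (b) follows
from $[M/P_+M]_n=I_{n+1}/JI_n$, and (c) is a dimension count.

For (d), recall that $\depth S=\depth\gr_\F(R)+1$ if $\gr_\F(R)$ is not
Cohen--Macaulay, and that otherwise $S$ is zero or has depth $d$
(\cite[Proposition 3.1]{PUVV}, \cite[Proposition 2.1]{V}). Now use the
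Auslander--Buchsbaum formula. \QED

Vasconcelos asks in \cite{V} which modules are Sally modules. For
$S_2$-filtrations, and as modules over $P$, the next example shows that
Corollary \ref{betti} gives the only restriction.

\begin{Example}{\rm
Let $Z\subset P^{\rho+1}$ be the module of relations of any $\rho+1$
relatively prime forms of the same degree. Let $\Lambda$ be the ring
$k[[T_1,\ldots,T_d]]$ with maximal ideal $\n$, let
$R=\Lambda\ltimes\Lambda^{\rho+1}$ be the idealization, and let $J=\n R$.
The ideals
\[ I_n=\n^n\oplus(Z_{n-1}+\n^n\Lambda^{\rho+1}) \]
form a multiplicative filtration with $M\cong Z$. Since $P^{\rho+1}/Z$ is
torsionfree, a look at initial forms shows that $R[t]/B$ is torsionfree
over $P$. Its only associated prime is therefore $\m A$, and $\{I_n\}$ is
an $S_2$-filtration by Lemma \ref{s2}.
}\end{Example}

\section{Generators and indices of normalization}\label{generators}

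We now turn estimates for syzygies into estimates for normalizations, and
then test them on examples.

\subsection*{Number of generators}

The proof of the following lemma adapts the induction of Caviglia and
Sbarra \cite{CS}, keeping track of the number of syzygies as well as their
degrees. We have not tried to optimize the constants.

\begin{Lemma}\label{syz}
Let $Z\subset P^{\rho+1}$ be the module of relations of $\rho+1$
relatively prime forms of degree $b$, and let $c=\pd_PZ$. Then $Z$ is
generated in degrees less than $(b+1)^{2^c}$, and
$\nu(Z)\leq\rho+2c\,(b+1)^{2^c}$.
\end{Lemma}

\demo If $c=0$, then $Z$ is free of rank $\rho$, and the degrees of its
generators are nonnegative with sum $\tau(Z)=b$.

Let $c\geq1$, so that $b\geq1$. The ideal $\a$ generated by the forms has
height at least two, and $\pd P/\a=n$, where $n=c+2$. We have
\begin{equation}\label{nuZ}
\nu(Z)=\beta_2(P/\a)+\rho+1-\nu(\a),
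\end{equation}
and $Z$ is generated in degrees at most $\reg\a+1-b\leq\reg\a$. Factoring
out a $P/\a$-regular sequence of linear forms changes neither the graded
Betti numbers of $\a$ nor its height. So we may assume that $P$ has $n$
variables, which we choose to be general. For $2\leq j\leq n$ let $\a_j$
be the image of $\a$ in $k[T_1,\ldots,T_j]$, and set
\[ W_j=k[T_1,\ldots,T_j]/\a_j,\quad K_j=0:_{W_j}T_j,\quad
H_j=H^0_{P_+}(W_j). \]
Then $K_j\subset H_j$. Write $r_j=\reg\a_j\geq b$, $h_j=\lambda(H_j)$ and
$q_j=r_j+h_j$. The ideal $\a_2$ contains a regular sequence of two forms
of degree $b$. Hence $q_2\leq(2b-1)+b^2<(b+1)^2$.

For $j\geq3$ we claim that
\begin{equation}\label{three}
\lambda(K_j)\leq h_{j-1},\qquad r_j\leq r_{j-1}+\lambda(K_j),\qquad
h_j\leq r_j\lambda(K_j).
\end{equation}
First, $\lambda(K_j)=\lambda(H_j/T_jH_j)$, and $H_j/T_jH_j$ embeds in
$H_{j-1}$ because $T_j$ is regular on $W_j/H_j$. Second, $[K_j]_m=0$ for
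some $m$ with $r_{j-1}\leq m\leq r_{j-1}+\lambda(K_j)$. For this $m$, the
ideal $\a_j$ is generated in degrees at most $m$, the ideal $(\a_j,T_j)$
is $m$-regular, and $[\a_j:T_j]_m=[\a_j]_m$. These three conditions imply
that $\a_j$ is $m$-regular, by the criterion of Bayer and Stillman
\cite[Theorem 1.10]{BS}. Third, $H_j$ lives in degrees
$0,\ldots,r_j-1$, so it is killed by $T_j^{r_j}$. This proves
(\ref{three}).

It follows that $r_j\leq q_{j-1}$ and
$q_j\leq r_j(1+h_{j-1})\leq q_{j-1}^2$. Thus $q_j<(b+1)^{2^{j-1}}$, and
\[ \reg\a=r_n\leq q_{n-1}<(b+1)^{2^c}. \]

To count generators, use the exact sequence of Koszul homology
\[ H_1(T_1,\ldots,T_{j-1};K_j)\rar H_2(T_1,\ldots,T_j;W_j)\rar
H_2(T_1,\ldots,T_{j-1};W_{j-1}). \]
It gives $\beta_2(W_j)\leq\beta_2(W_{j-1})+(j-1)h_{j-1}$, where the Betti
numbers of $W_j$ are taken over $k[T_1,\ldots,T_j]$. Moreover
$\beta_2(W_2)=\nu(\a_2)-1\leq\nu(\a)-1$. From (\ref{nuZ}) we conclude that
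\[ \nu(Z)\leq\rho+\sum_{i=1}^c(i+1)(b+1)^{2^i}\leq\rho+2c\,(b+1)^{2^c}. \]
The last inequality follows by induction on $c$, since $b+1\geq2$. \QED

\begin{Theorem}\label{bounds}
Let $\F$ be an $S_2$-filtration over $J$. Then
\[ \mu(\F)\leq\rho+2c\,(b+1)^{2^c},\qquad r(\F)\leq(b+1)^{2^c}. \]
In particular, let $R$ be an analytically unramified Cohen--Macaulay local
ring of dimension $d\geq2$ that contains a field and has infinite residue
field. Let $I$ be an $\m$-primary ideal, $J$ any minimal reduction of $I$,
and $c=\max\{0,d-1-\depth G\}$. Then
\begin{itemize}
\item[{\rm (a)}] the normalization of $I$ is generated as an
$R[Jt]$-module by $1$ and at most
$\overline{e}_1+2c\,(\overline{e}_2+1)^{2^c}$ further elements;
\item[{\rm (b)}] $\overline{I^{n+1}}=J\overline{I^n}$ for all
$n\geq(\overline{e}_2+1)^{2^c}$.
\end{itemize}
\end{Theorem}

\demo Since $M/P_+M=\bigoplus_{n\geq0}I_{n+1}/JI_n$, the first assertion
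follows from Theorem \ref{structure} and Lemma \ref{syz}. For the second,
use Remark \ref{scope}(a) and Corollary \ref{betti}(d). \QED

\subsection*{Bounds by a single coefficient}

In this subsection $R$, $I$ and $J$ are as in the second part of Theorem
\ref{bounds}, $I_n=\overline{I^n}$ and $e=e(I)$. We may assume that $R$ is
complete. To eliminate $\overline{e}_2$ from the estimates we need a
positivity property that is special to integral closures. Results of the
same kind for graded algebras appear in \cite{DV}.

\begin{Lemma}\label{positive}
Every graded $P$-submodule $W$ of $G$ has $\tau(W)\geq0$.
\end{Lemma}

\demo Let $\overline{v}$ be the asymptotic Samuel function of $I$. By the
theorems of Rees (\cite[Section 6.9 and Chapter 10]{HS}), we have
$\overline{v}(a^j)=j\,\overline{v}(a)$ and
$I_n=\{a\mid\overline{v}(a)\geq n\}$, and the finite values of
$\overline{v}$ lie in $\frac1w\mathbb{N}$ for some integer $w\geq 1$.
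Hence the ring
\[ D=\bigoplus_{\alpha\in\frac1w\mathbb{N}}
\{a\mid\overline{v}(a)\geq\alpha\}/\{a\mid\overline{v}(a)>\alpha\} \]
is reduced. For $0\leq\theta<1$ set $D^\theta=\bigoplus_nD_{n+\theta}$,
graded by $n$. The $P$-module $G$ has a finite filtration with factors
$D^\theta$. So $D$ is finite over $P$, and by additivity we may assume
$W\subset D^\theta$.

The $P$-module $G$ is torsionfree, because $G(-1)\subset R[t]/B$ and the
only associated prime of $R[t]/B$ is $\m A$. The same is then true of $D$.
Indeed, suppose a nonzero form $g$ kills the class of $a$ in $D_\alpha$,
where $\alpha=\overline{v}(a)$. Then $g^w$ kills the nonzero class of
$a^w$ in $G_{w\alpha}$, a contradiction.

We now restrict to a generic line. Let $K=k(u_1,u'_1,\ldots,u_d,u'_d)$ be
a purely transcendental extension, let $P'=K[s_1,s_2]$, and map $P$ to
$P'$ by $T_i\mapsto u_is_1+u'_is_2$. The rings $P'_{s_1}$ and $P'_{s_2}$
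are localizations of polynomial rings over $P$. For a finitely generated
torsionfree graded $P$-module $X$, put
\[ X^\natural=(X\otimes P')_{s_1}\cap(X\otimes P')_{s_2}\subset
X\otimes_P\Quot(P'). \]
This is the double dual of $X\otimes P'$, hence a graded free $P'$-module.
The kernel and cokernel of $X\otimes P'\rar X^\natural$ have finite
length, and so do the modules ${\rm Tor}_i^P(X,P')$ for $i>0$. Computing
$\tau$ from a free resolution of $X$ gives $\tau(X)=\tau(X^\natural)$.

The graded ring $D^\natural$ is finite over $P'$, so its homogeneous
elements of negative degree are nilpotent. It is also reduced, being
contained in a localization of a polynomial ring over $D$. Hence it
vanishes in negative degrees. As $\theta<1$, the free module $W^\natural$
is generated in degrees $n\geq0$, and $\tau(W)\geq0$. \QED

The use of Brian\c{c}on--Skoda exponents in the next result follows the
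treatment of $\overline{e}_1$ in \cite{PUV}.

\begin{Proposition}\label{e2}
Let $m\geq1$ be such that $\overline{I^{n+m}}\subset J^n$ for all
$n\geq0$. Then $\overline{e}_1\leq me$ and
\[ \overline{e}_2\leq\min\Big\{(m-1)\,\overline{e}_1,\
\binom m2e\Big\}. \]
In particular, one always has
$\overline{e}_2\leq\overline{e}_1(\overline{e}_1-1)$.
\end{Proposition}

\demo Set $J^i=I_i=R$ for $i\leq0$. By the choice of $m$, the module $M$
is the kernel of the natural map of graded $P$-modules
\[ \bigoplus_{n\geq0}J^{n+1-m}/J^{n+1}\lar
\bigoplus_{n\geq0}I_{n+1-m}/I_{n+1}. \]
The source has a filtration with factors $\gr_J(R)(-i)\cong P(-i)^e$ for
$0\leq i<m$. The target has one with factors $G(-i)$. So the image has a
filtration with factors $W_i(-i)$, where $W_i\subset G$ has rank
$\rho_i\leq e$. Additivity and Lemma \ref{positive} give
\[ \overline{e}_1=\sum_{i=0}^{m-1}(e-\rho_i),\qquad
\overline{e}_2=\sum_{i=0}^{m-1}\big(i(e-\rho_i)-\tau(W_i)\big)
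\leq\sum_{i=0}^{m-1}i(e-\rho_i). \]
The first assertions follow.

The natural maps $I_{n+1}/J^{n+1}\rar I_n/J^n$ define a $P$-linear
endomorphism of $M$ of degree $-1$, which is nilpotent. Since $M$ is
torsionfree of rank $\overline{e}_1$, the $\overline{e}_1$-th power of
this endomorphism is zero. Thus either $M=0$, or we may take
$m=\overline{e}_1$. \QED

\begin{Corollary}\label{regular}
If in addition $R$ is regular, then
\[ \max\{s(I),s_0(I)\}\leq\Big(\binom{d-1}2e(I)+1\Big)^{2^{d-2}}. \]
\end{Corollary}

\demo The Brian\c{c}on--Skoda theorem (\cite{LS}) gives
$\overline{I^{n+d-1}}\subset J^n$. Apply Proposition \ref{e2} with $m=d-1$
and Theorem \ref{bounds}(b), recalling that $c\leq d-2$. \QED

\begin{Corollary}\label{uniform}
There are functions $\Phi,\Psi:\mathbb{N}\rar\mathbb{N}$, independent of
$R$, $d$, $I$ and $J$, such that
\[ \depth G\geq d-\Phi(\overline{e}_2),\qquad
r\leq\Phi(\overline{e}_2),\qquad
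\sum_{n\geq1}\lambda(\overline{I^{n+1}}/J\overline{I^n})
\leq\Phi(\overline{e}_2), \]
and $\mu\leq\Psi(\overline{e}_1)$.
\end{Corollary}

\demo Itoh \cite[Theorem 2]{It} proved that
$\overline{e}_1-\lambda(\overline{I}/J)\leq\overline{e}_2$. By Corollary
\ref{betti}(a), the ideal $\a$ is then generated by at most
$\overline{e}_2+1$ forms of degree $\overline{e}_2$. By the theorem of
Ananyan and Hochster \cite{AH}, the projective dimension of a homogeneous
ideal is bounded in terms of the number and degrees of its generators,
independently of the field and of the number of variables. Hence $c$ is
bounded by a function of $\overline{e}_2$.

Now apply Corollary \ref{betti}(d) and Theorem \ref{bounds}. The displayed
sum equals $\mu-\lambda(\overline{I}/J)$, which is at most
$\overline{e}_2+2c\,(\overline{e}_2+1)^{2^c}$. The bound for $\mu$ follows
from Theorem \ref{bounds} and the inequality
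$\overline{e}_2\leq\overline{e}_1(\overline{e}_1-1)$. \QED

\begin{Question}{\rm
The coefficient field is what makes $M$ a module over $P$. The case $c=0$
treated in \cite{PUVV} needs neither a field nor the condition $S_2$. Do
Theorem \ref{bounds} and Corollary \ref{uniform} hold in mixed
characteristic?
}\end{Question}

\subsection*{Ideals with large indices}

We show that the syzygies of arbitrary quadrics reappear among the
generators of a normalization in a polynomial ring. The strategy of
converting Koh's syzygies into generators is that of McCullough and Peeva
\cite{MP}, who used a different construction to produce prime ideals of
large regularity.

\begin{Proposition}\label{embed}
Let $q_1,\ldots,q_m$ be quadrics in $k[x]=k[x_1,\ldots,x_p]$. Suppose that
their module of relations $Z\subset k[x]^m$ has a minimal generator with
entries of degree $\sigma\geq1$. In the standard graded polynomial ring
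\[ R=k[x_1,\ldots,x_p,z_1,z_2,y_1,y_2,v_1,v_2,w_1,\ldots,w_m] \]
with homogeneous maximal ideal $\m$, let $V$ be the span of the cubics
\[ x_lz_1^2,\quad x_lz_1z_2,\quad x_lz_2^2,\quad
\kappa_{ij}=y_j^2w_i+q_iv_j, \]
where $1\leq l\leq p$, $1\leq i\leq m$ and $j=1,2$. Set $I=(V)+\m^4$. Then
$s(I)\geq s_0(I)\geq\sigma+1$, and the normalization of $I$ needs at least
$2\sigma+1$ generators as an $R[It]$-algebra.
\end{Proposition}

\demo Since $\overline{I^n}\subset\m^{3n}$, the graded $k$-algebra
$E=\bigoplus_nE_n$ with $E_n=[\overline{I^n}]_{3n}$ is a quotient of the
normalization. The image of $R[It]$ in $E$ is $k[V]$, which is generated
in degree one. It therefore suffices to show that
\begin{equation}\label{indec}
\dim_k[E_+/E_+^2]_{\sigma+1}\geq2\sigma+1.
\end{equation}
As $[I^n]_{3n}=V^n$, a form of degree $3n$ lies in $E_n$ if and only if it
is integral over $k[V]$.

Give $R$ an additional $\mathbb{Z}^4$-grading by
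\[ \begin{array}{lll}
\deg w_i=(1,0,0,0),&\deg y_1=(0,1,0,0),&\deg y_2=(0,0,1,0),\\
\deg v_1=(1,2,0,4),&\deg v_2=(1,0,2,4),&\\
\deg x_l=(0,0,0,-2),&\deg z_j=(0,0,0,1).&
\end{array} \]
The cubics spanning $V$ have multidegrees $0$, $(1,2,0,0)$ and
$(1,0,2,0)$. Hence $I$, the ideals $\overline{I^n}$, and $E$ are
multigraded. A multihomogeneous equation of integral dependence shows that
each multidegree $(a_0,a_1,a_2,a_3)$ occurring in $E$ has a positive
multiple occurring in $k[V]$. So $a_3=0$ and $a_1+a_2=2a_0$, with
$a_0,a_1,a_2\geq0$. In particular $a_0=0$ only for the multidegree $0$.
The component of $E$ of multidegree $0$ is
\[ C=\bigoplus_{n\geq0}k[x]_n\otimes_kk[z_1,z_2]_{2n}\subset k[V]. \]

Let $L$ be the component of $E$ of multidegree $(1,1,1,0)$. The elements
of $R$ of this multidegree are the $\xi=y_1y_2\sum_ih_iw_i$ with
$h_i\in C$. We claim that $\xi\in L$ if and only if $\sum h_iq_i=0$. If
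$\sum h_iq_i=0$, then
\[ \xi^2=\Big(\sum_ih_i\kappa_{i1}\Big)\Big(\sum_ih_i\kappa_{i2}\Big)
\in k[V]. \]
Conversely, let $\xi$ be integral over $k[V]$. The substitution
$w_i\mapsto q_i$, $v_j\mapsto-y_j^2$ kills every $\kappa_{ij}$ and fixes
$C$. Hence $y_1y_2\sum h_iq_i$ is integral over $C\subset k[x,z_1,z_2]$,
which forces $\sum h_iq_i=0$. This proves the claim, and shows that
$L\cap E_{n+1}\cong Z_n\otimes_kk[z_1,z_2]_{2n}$.

If a product of two multihomogeneous elements of $E$ has multidegree
$(1,1,1,0)$, then one factor lies in $C$ and the other in $L$. Therefore
$L/C_+L$ is a direct summand of $E_+/E_+^2$. In degree $\sigma+1$ it is
$[Z/(x)Z]_\sigma\otimes_kk[z_1,z_2]_{2\sigma}$, and (\ref{indec})
follows. \QED

\begin{Theorem}\label{lower}
For every $n\geq2$ there is a homogeneous $\m$-primary ideal $I$ in a
polynomial ring over $k$ in $d\leq44n+6$ variables such that
\[ e(I)\leq4^d,\qquad\overline{e}_1\leq(d-1)4^d,\qquad
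\overline{e}_2\leq\binom{d-1}24^d, \]
whereas $s(I)\geq s_0(I)\geq2^{2^{n-1}}-1$, and the normalization of $I$
needs at least $2^{2^{n-1}}$ generators as an $R[It]$-algebra.
\end{Theorem}

\demo Refining the examples of Mayr and Meyer, Koh \cite{Koh} constructed
an ideal in at most $22n$ variables, generated by one linear form and at
most $22n$ quadrics, with a minimal first syzygy of degree at least
$2^{2^{n-1}}$ (see also \cite[1.8]{MP}). Factoring out the linear form
only removes minimal first syzygies of degree $3$. So Proposition
\ref{embed} applies with $p,m\leq22n$ and $\sigma\geq2^{2^{n-1}}-2$. Since
$\m^4\subset I$ we have $e(I)\leq4^d$. The other two upper bounds follow
from Proposition \ref{e2} and the Brian\c{c}on--Skoda theorem. \QED

\begin{Remark}{\rm
The algebra $E$ is killed by $\m$ as a quotient of the normalization, so
the lower bounds persist after localizing at $\m$. Thus, even in regular
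local rings, no polynomial in $d$, $e(I)$, $\overline{e}_1$ and
$\overline{e}_2$ bounds the number or the degrees of the generators of the
normalization. In these examples $c\leq44n+4$, and
$\log(\overline{e}_2+1)$ grows at most linearly in $n$. Hence the exponent
$2^c$ in Theorem \ref{bounds} cannot be replaced by $2^{o(c)}$, in either
(a) or (b).
}\end{Remark}

\section{One-step normalization from a single component}\label{onestep}

The colon formula of \cite[Theorem 4.1]{PUVV} concerns ideals generated by
forms of the same degree. The formula below needs no grading, and it
applies to all the normalizations in Remark \ref{scope}. It is less
explicit than theirs, since it takes one component of $B$ as input.

\begin{Theorem}\label{colon}
Let $\F$ be an $S_2$-filtration over $J$. There is an element $h\in J^b$
such that
\[ I_n=(J^{n-1}I_{b+1}):_Rh\qquad\mbox{for every }n\geq1. \]
\end{Theorem}

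\demo In Theorem \ref{structure} we may assume $g_0\neq0$. Let
$\epsilon_0,\ldots,\epsilon_\rho$ be the basis of $P^{\rho+1}$. For
$z=\sum z_i\epsilon_i\in M$ one has
\[ g_0z=\sum_iz_i(g_0\epsilon_i-g_i\epsilon_0), \]
and the Koszul relations $g_0\epsilon_i-g_i\epsilon_0$ lie in $M_b$. Thus
$g_0M_{n-1}\subset P_{n-1}M_b$. Choose $p\geq1$ with $\m^pM=0$. Then every
element $h=g_0(f_1,\ldots,f_d)+h'$ with $h'\in\m^pJ^b$ satisfies
\[ hI_n\subset J^{n-1}I_{b+1}+J^{n+b}=J^{n-1}I_{b+1}\subset I_{n+b}. \]
It remains to choose $h'$ so that $ht^b$ is regular on $R[t]/B$, for then
$I_{n+b}:h=I_n$.

By Lemma \ref{s2}, the associated primes $\q$ of $R[t]/B$ have height one.
They contain $J$, so they are finite in number. If $\m\subset\q$, then
$\q$ contracts to zero in $P$ by (\ref{heights}), and $ht^b\notin\q$ for
every $h'$. Suppose $\m\not\subset\q$. Since $(J,Jt)A$ has height at least
two, we have $Jt\not\subset\q$, and so $\m^pJ^bt^b\not\subset\q$. The set
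of $h'$ with $ht^b\in\q$ is therefore empty or a coset of a proper
$k$-subspace of $\m^pJ^b$. As $k$ is infinite, finitely many such cosets
do not cover $\m^pJ^b$. \QED

\begin{Remark}{\rm
For an $\m$-primary ideal $I$ of $k[[x_1,\ldots,x_d]]$, Proposition
\ref{e2} gives $b\leq\binom{d-1}2e(I)$. So the whole normalization is
obtained by one colon from the integral closure of a single power of $I$,
whose exponent is at most $\binom{d-1}2e(I)+1$. By Theorem \ref{lower},
this exponent can be far smaller than $s_0(I)$.
}\end{Remark}

\end{document}
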